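\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand*{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fol}{\rightsquigarrow}
\DeclareMathOperator{\diam}{diam}
\title{A short dynamical proof of hyperfiniteness\\ for boundary actions of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Karpinski's theorem that a finitely generated relatively hyperbolic group acts hyperfinitely on the boundary of its relative Cayley graph and on its Bowditch boundary. The argument works directly with the convergence property and involves no geodesics or hyperbolicity estimates. It applies to the conical limit set of any countable convergence group.
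\end{abstract}

\section{Introduction}

This paper concerns the Borel complexity of the action of a relatively hyperbolic group on its boundary. Recall that a Borel equivalence relation is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. Hyperfiniteness of the boundary action was proved for free groups by Dougherty, Jackson and Kechris \cite{DJK}, for cubulated hyperbolic groups by Huang, Sabok and Shinko \cite{HSS}, and for all hyperbolic groups by Marquis and Sabok \cite{MS}. Karpinski \cite[Theorem A and Corollary B]{Kar} then settled the relatively hyperbolic case, with no restriction on the peripheral subgroups. We give a new proof of his two results.

\begin{theorem}\label{A}
Suppose that a finitely generated group $G$ is hyperbolic relative to a finite family $\mathcal P$ of subgroups, with relative Cayley graph $\hat\G$. Then the orbit equivalence relation of $G$ on the geodesic boundary $\partial\hat\G$ is hyperfinite.
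\end{theorem}

\begin{theorem}\label{B}
Under the same hypotheses, the orbit equivalence relation of $G$ on the Bowditch boundary $\partial(G,\mathcal P)$ is hyperfinite.
\end{theorem}

In \cite{Kar} the second statement is deduced from the first. We go in the other direction, since the Bowditch boundary is compact, and obtain both from a statement about dynamics.

\begin{theorem}\label{C}
Let a countable group $G$ have a convergence action on a compact metrizable space $M$. If all but countably many points of $M$ are conical, then the orbit equivalence relation of $G$ on $M$ is hyperfinite.
\end{theorem}

The proofs in \cite{MS,Kar} analyze bundles of geodesic rays by means of horofunctions. The closest earlier work to ours is the much shorter proof for hyperbolic groups by Naryshkin and Vaccaro \cite{NV}. They code a boundary point by its lexicographically least geodesic ray, show that each orbit contains finitely many tail classes of codes, and apply the finite index theorem of Jackson, Kechris and Louveau \cite{JKL}. Their method was extended to suitable Cayley graphs of acylindrically hyperbolic groups by Oyakawa \cite{Oya}, and to a class of graphical small cancellation groups by Karpinski, Osajda and Oyakawa \cite{KOO}. To use it in $\hat\G$, which need not be locally finite, one needs a finiteness theorem for ray bundles such as the one in \cite[Section 3]{Kar}. One must then show that least rays exist, that they depend on the endpoint in a Borel way, and that rays from different basepoints can be compared.

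We keep the last step of \cite{NV}, namely passing to a tail relation of finite index, and replace everything before it. To each $\eta\in M$ we attach a relation ``$h$ follows $g$'' on $G$, which says that $h$ magnifies $M$ near $\eta$ further than $g$ does. It is defined by one open and one closed condition on $\eta$, so measurability is immediate. The convergence property shows that two followers of the same element are either comparable or differ by an element of a fixed finite set (Lemma \ref{compare}), and that chains with given ends have bounded length (Lemma \ref{chains}). It follows that \emph{any} Borel choice of an immediate follower defines a map whose tail relation has finite index in the orbit relation. Besides the two classical facts on hyperfiniteness used in \cite{NV}, we quote only Bowditch's description of $\partial(G,\mathcal P)$, and this is not needed for Theorem \ref{C}.

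Several of our devices have antecedents. The map we construct is in the spirit of the boundary maps of Bowen and Series \cite{BS}. Recovering tree-like structure from nested subsets of $M$ goes back to Bowditch's annulus systems \cite{Bow98}. The form of the convergence property used in Lemma \ref{compare} is familiar from work of Gerasimov \cite{Ger}. Conical points are sorted by a scale $\eps$ in, for example, \cite{BCZZ}.

\section{Preliminaries}

\subsection{Convergence actions}

Let a countable group $G$, with identity $e$, act by homeomorphisms on a compact metrizable space $M$ with at least three points.

\begin{defn}
A sequence $(g_n)$ in $G$ \textbf{collapses from $a\in M$ to $b\in M$} if $g_n\xi\to b$ uniformly for $\xi$ in each compact subset of $M\setminus\{a\}$. The action is a \textbf{convergence action} if every sequence of distinct elements of $G$ has a collapsing subsequence. A point $\eta$ is \textbf{conical} if there is a sequence $(g_n)$ collapsing from $\eta$ to some $b$ such that $g_n\eta$ converges to a point other than $b$.
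\end{defn}

See \cite{Bow99} for background. In the definition of a conical point one often asks only for pointwise convergence on $M\setminus\{\eta\}$. For convergence actions this is equivalent, as one sees by passing to a collapsing subsequence.

\subsection{Relatively hyperbolic groups}

Let $X$ be a finite generating set of $G$ and $\mathcal P$ a finite family of subgroups. The \textbf{relative Cayley graph} $\hat\G$ is the Cayley graph of $G$ for the generating set $X\cup\bigcup\mathcal P$. As in \cite{Kar}, we call $G$ \textbf{hyperbolic relative to} $\mathcal P$ when $\hat\G$ is hyperbolic and has bounded coset penetration. We use this hypothesis only through the following standard description of the \textbf{Bowditch boundary}, a compact metrizable $G$-space denoted $\partial(G,\mathcal P)$.

\begin{thm}[Bowditch \cite{Bow12}]\label{bowditch}
Let $G$ be finitely generated and hyperbolic relative to $\mathcal P$.
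\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $\partial(G,\mathcal P)$ has at least three points, then the action of $G$ on it is a convergence action, and all but countably many points are conical.
\item The space $\partial\hat\G$ is $G$-equivariantly homeomorphic to a subset of $\partial(G,\mathcal P)$ with countable complement.
\end{enumerate}
\end{thm}

Part (i) expresses geometrical finiteness, which is the first definition of relative hyperbolicity in \cite{Bow12}; the exceptional points are the parabolic points. For its equivalence with the definition above, see \cite[Appendix]{Dah} or \cite[Sections 3 and 5]{Hru}. Part (ii) is in \cite[Sections 8 and 9]{Bow12}, in particular Propositions 8.5 and 9.1, applied to the coned-off Cayley graph. Some of these sources take the members of $\mathcal P$ to be infinite. This is harmless, since finite members can be moved into $X$ without changing $\hat\G$.

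\subsection{Hyperfinite equivalence relations}

The \textbf{tail relation} $E_f$ of a map $f\colon Y\to Y$ relates $x$ and $y$ when $f^m(x)=f^n(y)$ for some $m,n\geq0$.

\begin{thm}\label{classical}
Let $Y$ be a standard Borel space.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item \textup{\cite[Corollary 8.2]{DJK}} If $f\colon Y\to Y$ is Borel and countable-to-one, then $E_f$ is hyperfinite.
\item \textup{\cite[Proposition 1.3(vii)]{JKL}} Let $E'\subseteq E$ be countable Borel equivalence relations on $Y$. If $E'$ is hyperfinite and each $E$-class contains finitely many $E'$-classes, then $E$ is hyperfinite.
\end{enumerate}
\end{thm}

We also use three immediate consequences of the definition. Every equivalence relation on a countable set is hyperfinite. Hyperfiniteness passes to restrictions to Borel sets. Finally, $E$ is hyperfinite if it is so on each of countably many $E$-invariant Borel sets covering $Y$, since these sets can be made disjoint.

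\section{Followers in convergence groups}\label{followers}

In this section we define the relation on which the proof rests and establish its two finiteness properties. Fix a convergence action of a countable group $G$ on a compact metric space $(M,d)$. Fix also $\eps>0$ so small that $M$ contains three points at pairwise distances greater than $2\eps$.

\begin{defn}\label{follow}
For $\eta\in M$ and $g\in G$, put
\[
D_\eta(g)=\{\xi\in M: d(g\xi,g\eta)>\eps\}.
\]
We say that $h\in G$ \textbf{follows} $g$ at $\eta$, and write $g\fol_\eta h$, if
\begin{enumerate}[label=(\alph*),nosep]
\item $\diam hD_\eta(g)\leq\eps$, and
\item $d(h\xi,h\eta)>3\eps$ for some $\xi\in D_\eta(g)$.
\end{enumerate}
Let $\Lambda_\eps$ be the set of $\eta\in M$ at which every finite subset of $G$ has a common follower.
\end{defn}

Thus $h$ gathers the points which $g$ separates from $\eta$ into one small cluster, far from $h\eta$. We omit the subscript $\eta$ when it is understood. The relation $\fol$ is not claimed to be transitive.

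The set $gD(g)$ is the complement of a closed $\eps$-ball, so it contains two of our three points. Hence
\begin{equation}\label{large}
\diam gD(g)>\eps\quad\text{for every }g\in G.
\end{equation}
Next,
\begin{equation}\label{nested}
g\fol h\quad\Longrightarrow\quad d(h\xi,h\eta)>2\eps\ \text{ for all }\xi\in D(g),\quad\text{and}\quad D(g)\subsetneq D(h).
\end{equation}
The inequality follows from (a), (b) and the triangle inequality. It gives the inclusion, which is strict by (a) and by \eqref{large} applied to $h$. Finally, for $t\in G$ we have $D_{t\eta}(g)=tD_\eta(gt)$, and therefore
\begin{equation}\label{equivariant}
g\fol_{t\eta}h\iff gt\fol_\eta ht.
\end{equation}

\begin{lem}\label{borel}
For all $g,h\in G$ the set $\{\eta: g\fol_\eta h\}$ is Borel. The set $\Lambda_\eps$ is Borel and $G$-invariant. Each conical point lies in $\Lambda_\eps$ for all sufficiently small $\eps$.
\end{lem}

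\begin{proof}
Both (b) and the failure of (a) assert that some points of $M$ satisfy finitely many strict inequalities, so both are open conditions on $\eta$. This proves the first claim. Hence $\Lambda_\eps$ is Borel, as $G$ is countable, and it is invariant by \eqref{equivariant}.

Let $(c_n)$ collapse from $\eta$ to $b$, with $c_n\eta\to p\neq b$, and suppose that $3\eps<d(p,b)$. For each $g\in G$, the set $D_\eta(g)$ is nonempty and its closure omits $\eta$, so $c_n\to b$ uniformly on it. Thus $g\fol_\eta c_n$ for all large $n$. It follows that $\eta\in\Lambda_\eps$.
\end{proof}

The next lemma plays the role of slim triangles.

\begin{lem}\label{compare}
There is a finite set $F\subseteq G$ with the following property. For any $\eta\in M$ and $g,h,c\in G$, if $g\fol h$ and $g\fol c$, then
\[
h\fol c,\qquad\text{or}\qquad c\fol h,\qquad\text{or}\qquad h\in Fc.
\]
\end{lem}

\begin{proof}
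Let $F$ be the set of $s\in G$ for which there is no partition $M=U\sqcup V$ with $\diam U\leq\eps$ and $\diam sV\leq\eps$. If $(s_n)$ collapses from $a$ to $b$, then the open $\eps/2$-ball about $a$ and its complement form such a partition for $s_n$ once $n$ is large. So $F$ contains no collapsing sequence, and is therefore finite.

Suppose that $g\fol h$, $g\fol c$ and $hc^{-1}\notin F$. By \eqref{nested} we have $D(g)\subseteq D(h)\cap D(c)$. Hence the witness to (b) for $g\fol c$ also witnesses (b) for the pair $(h,c)$, and the witness for $g\fol h$ does so for the pair $(c,h)$. It remains to verify (a) for one of these pairs.

Applying $c^{-1}$ to a partition for $hc^{-1}$, we obtain $M=U\sqcup V$ with $\diam cU\leq\eps$ and $\diam hV\leq\eps$. If $\eta\in U$, then $D(c)\subseteq V$, so $\diam hD(c)\leq\eps$ and $c\fol h$. If $\eta\in V$, then $D(h)\subseteq U$, so $\diam cD(h)\leq\eps$ and $h\fol c$.
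\end{proof}

A \textbf{chain} from $g$ to $c$ is a sequence $g\fol h_1\fol\cdots\fol h_k\fol c$ with $k\geq0$. Our last lemma plays the role of local finiteness.

\begin{lem}\label{chains}
For fixed $\eta\in\Lambda_\eps$ and $g,c\in G$, the chains from $g$ to $c$ have bounded length.
\end{lem}

\begin{proof}
By \eqref{nested}, the sets $D(\cdot)$ increase strictly along a chain, so its terms are distinct. Let $h$ be an interior term. The set $D(g)$ is contained in the corresponding set for the term preceding $h$, so \eqref{nested} gives $d(hu,h\eta)>2\eps$ for $u\in D(g)$. Since $D(h)\subseteq D(c)$, we also have $d(hv,h\eta)\leq\eps$ for $v\notin D(c)$. Thus
\begin{equation}\label{apart}
d(hu,hv)>\eps\quad\text{for all }u\in D(g)\text{ and }v\in M\setminus D(c).
\end{equation}
It suffices to show that only finitely many $h\in G$ satisfy \eqref{apart}.

The set $D(g)$ has at least two points by \eqref{large}. So does $M\setminus D(c)$: it contains $\eta$, and also a point of $D(c')\setminus D(c)$, where $c'$ is any follower of $c$. If infinitely many elements satisfied \eqref{apart}, a sequence $(s_n)$ of them would collapse from some $a$ to some $b$. Choose $u\in D(g)$ and $v\in M\setminus D(c)$, both different from $a$. Then $s_nu$ and $s_nv$ both tend to $b$, contradicting \eqref{apart}.
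\end{proof}

\section{Hyperfiniteness of the boundary action}

We keep the notation of Section \ref{followers} and write $E$ for the orbit equivalence relation of $G$ on $M$.

\begin{defn}
A pair $(g,h)$ is a \textbf{step} at $\eta$ if $g\fol_\eta h$ and there is no $c\in G$ with $g\fol_\eta c\fol_\eta h$.
\end{defn}

At each $\eta\in\Lambda_\eps$ there is a step of the form $(e,h)$. Indeed, choose a follower $c$ of $e$ and take the first two terms of a longest chain from $e$ to $c$, which exists by Lemma \ref{chains}. Enumerate $G$, let $s(\eta)$ be the first $h$ for which $(e,h)$ is a step at $\eta$, and define
\[
f\colon\Lambda_\eps\to\Lambda_\eps,\qquad f(\eta)=s(\eta)\,\eta.
\]
The definition of $s$ from $\fol$ quantifies only over $G$, so $s$ and $f$ are Borel by Lemma \ref{borel}. Since $f$ maps each orbit into itself, it is countable-to-one and $E_f\subseteq E$.

\begin{prop}\label{index}
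Each $G$-orbit in $\Lambda_\eps$ contains at most $|F|$ classes of $E_f$, where $F$ is the set from Lemma \ref{compare}. Consequently, $E$ is hyperfinite on $\Lambda_\eps$.
\end{prop}

\begin{proof}
Fix $\eta\in\Lambda_\eps$. We claim that if $g\fol_\eta c$, then the forward $f$-orbit of $g\eta$ meets the set $Fc\eta$.

Put $g_0=g$ and $g_{k+1}=s(g_k\eta)g_k$, so that $f^k(g\eta)=g_k\eta$. By \eqref{equivariant} with $t=g_k$, each pair $(g_k,g_{k+1})$ is a step at $\eta$. Whenever $g_k\fol c$, the sequence $g_0,\dots,g_k,c$ is a chain, so by Lemma \ref{chains} there is a largest such $k$. For this $k$, both $g_{k+1}$ and $c$ follow $g_k$. We cannot have $g_{k+1}\fol c$, since $k$ is largest. We cannot have $c\fol g_{k+1}$, since $(g_k,g_{k+1})$ is a step. Lemma \ref{compare} therefore gives $g_{k+1}\in Fc$, which proves the claim.

Now take any $|F|+1$ points $t_0\eta,\dots,t_{|F|}\eta$ of the orbit, and let $c$ be a common follower of $t_0,\dots,t_{|F|}$ at $\eta$. The forward $f$-orbits of these points all meet $Fc\eta$, which has at most $|F|$ elements. So two of the forward orbits intersect, and the corresponding points are $E_f$-equivalent. This proves the first assertion, and the second follows from Theorem \ref{classical}.
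\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix a compatible metric on $M$. For all large $n$, the set $\Lambda_{1/n}$ is an invariant Borel set on which $E$ is hyperfinite, by Lemma \ref{borel} and Proposition \ref{index}. The union of these sets contains every conical point, so its complement is countable and invariant. Hence $E$ is hyperfinite.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Theorem \ref{B} is trivial if $\partial(G,\mathcal P)$ is finite. Otherwise it follows from Theorem \ref{C} and Theorem \ref{bowditch}(i). By Theorem \ref{bowditch}(ii), the orbit equivalence relation on $\partial\hat\G$ is isomorphic to the restriction of the one on $\partial(G,\mathcal P)$ to a Borel set. This proves Theorem \ref{A}.
\end{proof}

\begin{rem}
For any convergence action of a countable group, the same proof shows that the set of conical points is Borel and that $E$ is hyperfinite on it. One only has to check that every $\eta\in\Lambda_\eps$ is conical. Let $c_n$ be a common follower of $e$ and the first $n$ elements of $G$. No element follows itself, so the $c_n$ take infinitely many values. Passing to a subsequence, we may assume that $(c_n)$ collapses from some $a$ to some $b$, and that $c_n\eta\to p$. Applying \eqref{nested} to a point of $D(e)\setminus\{a\}$ gives $d(b,p)\geq2\eps$. Thus $p\neq b$, which forces $a=\eta$, and so $\eta$ is conical.
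\end{rem}

\end{document}
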